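\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\mt}{\kw{mt}}
\newcommand{\inp}{\kw{in}}
\newcommand{\out}{\kw{out}}
\newcommand{\cl}{\kw{cl}}
\newcommand{\T}{\mathcal{T}}

\title{Can We Decide Answerability\\ over Result-Bounded Views and Finite Databases?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Web services usually cap the number of tuples returned by a call. Amarilli and Benedikt studied when a conjunctive query can still be answered completely through such \emph{result-bounded} methods. They reduced this problem to query containment when infinite databases are allowed, and left the finite case open.

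We first show that result bounds make the classical problem of answering queries using views undecidable. This holds for a fixed set of conjunctive views with no further constraints, and for monotone plans. Second, we show that over finite databases there is no general reduction to containment: answerability under tuple-generating dependencies is $\Sigma^0_2$-complete. Third, we show that finite answerability is nevertheless decidable for every class in Amarilli and Benedikt's table of decidable cases. For their remaining hard case, unary inclusion dependencies with functional dependencies, answerability is NP-complete, over finite or arbitrary databases, and with or without negation in plans.
\end{abstract}

\section{Introduction}

A Web service gives access to a relation through \emph{methods}: the caller supplies values for some attributes and receives matching tuples. If the method has a \emph{result bound}, the caller receives only a limited number of them, chosen by the service. A query is \emph{answerable} if some \emph{plan}, a fixed sequence of calls and relational algebra operations, computes it on every database that satisfies the constraints, whatever the service chooses.

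\begin{exa}\label{ex:one}
A service records a gift exchange. One method lists $\kw{Staff}$, and another tests membership in $\kw{Guest}$. A third takes $x$ and returns \emph{one} tuple $\kw{Gives}(x,y)$, if there is one. Every recipient also gives a gift, and nobody receives from two people. Let $Q_1$ ask whether a staff member gives to a guest.

On a finite database the constraints force $\kw{Gives}$ to be a permutation. The result bound then loses nothing, and three steps answer $Q_1$. If infinite databases are allowed, $\kw{Gives}$ can be a binary tree, the service can withhold the guest, and $Q_1$ is not answerable.
\end{exa}

Amarilli and Benedikt~\cite{AB} proved that, over arbitrary databases, answerability is equivalent to a query containment. The containment says that the data obtainable by repeated calls suffices to establish the query. Their conference paper~\cite{ABconf} also claimed results for finite databases. These were withdrawn in~\cite{AB}, which singles out the validity of the reduction in the finite as a major question. The direct transcription does fail:

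\begin{exa}\label{ex:two}
Let $Q_2$ ask whether a staff member \emph{receives} from a guest. On a finite database, repeated calls walk around each staff member's cycle and retrieve any match of $Q_2$. So the finite version of the containment holds. But a plan makes a fixed number of steps, and on a longer cycle it never sees the predecessor.
\end{exa}

The algorithms of~\cite{AB} also leave out the oldest setting for access methods, where each service is a conjunctive \emph{view} over hidden relations. Without result bounds, the existence of a conjunctive rewriting using such views is in NP~\cite{LMSS,RSU}. We address both gaps. Table~\ref{tab} lists the results.

Our first result (Section~\ref{sec:views}) is that \emph{answering queries using result-bounded views is undecidable}. The views are fixed, and only two of them have a result bound, each with two inputs. If result-bounded methods have at most one input, the problem is decidable for monotone plans. A variant of the reduction gives undecidability for full tuple-generating dependencies (TGDs), and hence for weakly acyclic ones. Both cases were left open in~\cite{AB}.

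Second (Section~\ref{sec:finite}), we show that the failure in Example~\ref{ex:two} cannot be repaired by choosing another containment. Finite answerability under TGDs is $\Sigma^0_2$-complete, so it stays undecidable even with an oracle for finite and unrestricted containment.

Third (Section~\ref{sec:uid}), we settle the case of unary inclusion dependencies (UIDs) and functional dependencies (FDs), the constraints of our examples. For monotone plans over arbitrary databases, the problem was known to be NP-hard and in 2EXPTIME~\cite{AB}, with an EXPTIME bound sketched in~\cite{ABconf}. Decidability was open for plans with negation, and over finite databases. We show that \emph{all four problems are NP-complete}, and that negation never helps. The proof rests on a construction of finite models, given in Section~\ref{sec:completion}.

\begin{table}
\centering\small
\caption{Complexity of answerability with result bounds. The first row concerns monotone plans. The other rows concern both monotone and relational algebra plans.}\label{tab}
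\begin{tabular}{llll}
\toprule
Constraints & All instances & Finite instances & \\
\midrule
Views, bounded methods with $\le1$ input & Decidable & Same problem & Prop.~\ref{prop:oneinput}\\
Views, bounded methods with $2$ inputs & $\Sigma^0_1$-complete & Undecidable & Thm.~\ref{thm:views}\\
Full TGDs & $\Sigma^0_1$-complete & Undecidable & Thm.~\ref{thm:full}\\
TGDs & $\Sigma^0_1$-complete & $\Sigma^0_2$-complete & Thm.~\ref{thm:sigma2}\\
Frontier-guarded TGDs & 2EXPTIME-c.~\cite{AB} & Same problem & Prop.~\ref{prop:fg}\\
UIDs and FDs & NP-complete & NP-complete & Thm.~\ref{thm:uid}\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}

Rewriting with views and access methods goes back to~\cite{LMSS,RSU}. Constraints were added in~\cite{DLN,book}, and the connection to determinacy comes from~\cite{NSV}; see~\cite{survey} for a recent survey. Gogacz and Marcinkowski proved determinacy for conjunctive views undecidable~\cite{GM1,GM2}. Their result concerns non-monotone rewritings. For monotone rewritings, earlier undecidability results use recursive queries or additional rules~\cite{BKOR,BKMO}. Our reduction uses neither. Its gadgets, which carry information on the legs of a hidden center, resemble the spiders of~\cite{GM1}.

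Finite implication for UIDs and FDs was solved by Cosmadakis, Kanellakis and Vardi~\cite{CKV}, using the \emph{finite closure} of the constraints. Amarilli and Benedikt extended this to query answering~\cite{ABfin}. The idea of applying the finite closure to monotone answerability is from~\cite{ABconf}. The models of~\cite{ABfin} control which small queries hold, but we must also control what each access returns. We apply their theorem to an auxiliary schema, and Lemma~\ref{lem:sizes} develops their idea of dense interpretations. We also use standard operations on graph covers~\cite{Stallings}, and the switching of edges between copies to remove short cycles, as in~\cite{PH}.

\section{Preliminaries}

\paragraph{Data and constraints.}
An \emph{instance} is a finite or infinite set of facts. Conjunctive queries (CQs) and their unions (UCQs) may have free variables. Queries, constraints and plans contain no constants. A \emph{model} is an instance that satisfies the constraints.

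A \emph{TGD} has the form $\varphi(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y)$, with $\varphi$ and $\psi$ conjunctions of atoms. It is \emph{full} if $\bar y$ is empty, and \emph{frontier-guarded} if one atom of $\varphi$ contains all variables shared with $\psi$. Containment of UCQs under frontier-guarded TGDs is decidable, and when it fails there is a finite counterexample~\cite{BCS}. A \emph{view} is a relation constrained to equal the result of a CQ over base relations.

A \emph{position} is a column of a relation. A \emph{UID} $p\subseteq q$ says that every value at position $p$ also occurs at $q$. All \emph{FDs} have non-empty left-hand sides. For a set $I$ of positions of one relation, $\cl(I)$ is the set of positions determined by $I$, and $I$ is \emph{closed} if $\cl(I)=I$. An instance satisfies the FDs iff any two facts of the same relation agree on exactly a closed set of positions.

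\paragraph{Methods and plans.}
We use the model of~\cite{AB}. A \emph{schema} consists of relations, constraints and methods. A method $\mt$ has a relation, a set $\inp(\mt)$ of input positions, and possibly a result bound $b\ge1$. An \emph{access} is a method together with values for its inputs. A \emph{valid output} consists of all matching facts, or of exactly $b$ of them if there is a bound $b$ and more than $b$ facts match. A \emph{selection} assigns a valid output to each access.

An \emph{RA plan} is a finite sequence of commands that define tables. Each command evaluates a relational algebra expression over earlier tables, and possibly calls a method on all resulting tuples. A plan is \emph{monotone} if it does not use difference; inequalities are allowed. It \emph{answers} $Q$ if it outputs $Q(I)$ for every model $I$ and every selection. It \emph{finitely answers} $Q$ if this holds for finite models. Over arbitrary instances, answerability of either kind reduces to first-order validity~\cite{AB}, so it is in $\Sigma^0_1$.

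\paragraph{Crawls and transcripts.}
The \emph{crawl} of an instance under a selection proceeds in rounds. Each round makes all accesses whose input values were retrieved in earlier rounds. The \emph{$n$-transcript} is the structure with one relation per method, holding the facts returned by that method in the first $n$ rounds. We use three properties.
\begin{itemize}
\item[(P1)] Crawling for $n$ rounds and evaluating a UCQ on the retrieved facts is a monotone plan.
\item[(P2)] The output of an RA plan with at most $n$ commands is defined by a first-order formula over the $n$-transcript. Indeed, each call can be replaced by a join with the transcript.
\item[(P3)] The output of a monotone plan cannot shrink if the outputs of its accesses grow.
\end{itemize}

\paragraph{Cloning.}
To \emph{clone} an instance $b$ times, replace each value by $b$ copies, and each fact by all facts obtained by choosing a copy at each position. This finite version of a construction of~\cite{AB} preserves TGDs, view definitions, and the truth and falsity of CQs. If a method has a non-input position, each matching fact yields at least $b$ matching clones.

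\section{Undecidability for Views and Full TGDs}\label{sec:views}

\subsection{Conjunctive views}

A \emph{view schema} has methods only on views, and its only constraints are the view definitions.

\begin{thm}\label{thm:views}
There is a fixed view schema for which answerability of Boolean CQs is $\Sigma^0_1$-hard, for monotone and RA plans, over finite and arbitrary instances. Only two methods are result-bounded. Each has two inputs, and their bounds can be any positive integers.
\end{thm}

We reduce from the following problem. Fix a finite alphabet $\Gamma$ with distinct symbols $\square$ and $h$, and a function $\delta:\Gamma^2\to\Gamma$. For a word $w=w_1\cdots w_m$ over $\Gamma\setminus\{\square\}$, define $c:\mathbb N^2\to\Gamma$ by letting the row $c(\cdot,0)$ be $\square\,w\,\square\,\square\cdots$ and setting
\[
c(0,j)=\square,\qquad c(i+1,j+1)=\delta\big(c(i,j),c(i+1,j)\big).
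\]
Say that $w$ \emph{halts} if $c$ takes the value $h$. For suitable $\Gamma$ and $\delta$, this is $\Sigma^0_1$-hard. To see this, take the tableau of a universal Turing machine, shift the tape right by one cell per step, and group the cells in pairs.

The idea is to represent ``cell $(i,j)$ contains $\gamma$'' by the event that a certain value, a \emph{flag}, has been retrieved. The view definitions guarantee that a handle for each cell exists. The result bound allows the service to return a separate handle for each cell, which keeps the flags of different cells apart.

\begin{proof}
The base relations are $\kw{Hub},\kw{Zero},G,S,X,Y,L$, and $A_\gamma,F_\gamma$ for $\gamma\in\Gamma$. We abbreviate
\begin{align*}
\kw{Leg}(l,x,s)&:=X(l,x)\wedge L(l,s)\wedge\textstyle\bigwedge_\gamma\exists f\,F_\gamma(l,f),\\
\kw{Node}(s,x)&:=\kw{Hub}(s)\wedge Y(s,x)\wedge\exists l\,\kw{Leg}(l,x,s),\\
\kw{Tail}(s,x)&:=A_\square(x)\wedge\kw{Node}(s,x)\wedge\exists z\,\big(S(x,z)\wedge S(z,z)\wedge A_\square(z)\wedge\kw{Node}(s,z)\big).
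\end{align*}
Each view below has one method, whose inputs precede the semicolon. Variables not in the head are existential. Only $\kw{Next}$ and $\kw{Cell}$ are result-bounded.
\begin{align*}
\kw{Start}(;s,x)&:=\kw{Zero}(x)\wedge\kw{Node}(s,x)\\
\kw{Read}_\gamma(s,x;x')&:=S(x,x')\wedge A_\gamma(x')\wedge\kw{Node}(s,x')\qquad(\gamma\ne\square)\\
\kw{Next}(s,x;x')&:=S(x,x')\wedge\kw{Tail}(s,x')\\
\kw{Cell}(x,y;l)&:=\kw{Leg}(l,x,s)\wedge Y(s,y)\\
\kw{Col}(l;f)&:=\kw{Cell}(x,y,l)\wedge\kw{Zero}(x)\wedge F_\square(l,f)\\
\kw{Row}_\gamma(l;f)&:=\kw{Cell}(x,y,l)\wedge A_\gamma(x)\wedge\kw{Zero}(y)\wedge F_\gamma(l,f)\\
\kw{Step}_{\alpha\beta}(f_1,f_2,l;f)&:=S(x,x')\wedge S(y,y')\wedge\kw{Cell}(x,y,l_1)\wedge F_\alpha(l_1,f_1)\\
&\qquad\wedge\kw{Cell}(x',y,l_2)\wedge F_\beta(l_2,f_2)\wedge\kw{Cell}(x',y',l)\wedge F_{\delta(\alpha,\beta)}(l,f)\\
\kw{Goal}(f;g)&:=F_h(l,f)\wedge G(g)
\end{align*}
Let $P_w$ be the existential closure of
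\[
\kw{Start}(s,x_0)\wedge\bigwedge_{i=1}^m\kw{Read}_{w_i}(s,x_{i-1},x_i)\wedge\kw{Next}(s,x_m,x').
\]
Let $Q_w$ be $P_w\wedge\exists g\,G(g)$, with the views unfolded.

\emph{Suppose that $w$ halts}, with $h$ occurring in $[0,t]^2$ for some $t>m$. The plan crawls for a number of rounds depending only on $t$. It accepts if the retrieved facts satisfy $P_w$ and include a $\kw{Goal}$ fact. Acceptance clearly implies $Q_w$.

Conversely, take a match of $Q_w$ and any selection. The crawl retrieves its $\kw{Start}$ and $\kw{Read}$ facts, and then some fact $\kw{Next}(s,x_m,x_{m+1})$. Since $\kw{Tail}(s,x)$ implies $\exists z\,\kw{Next}(s,x,z)$, it goes on to retrieve facts $\kw{Next}(s,x_i,x_{i+1})$ up to $x_t$. All $x_i$ satisfy $\kw{Node}(s,x_i)$. So each access $\kw{Cell}(x_i,x_j;\cdot)$ has a match and returns some $l_{ij}$, which has an $F_\gamma$-successor for every $\gamma$. By induction on $j$, the methods $\kw{Col}$, $\kw{Row}$ and $\kw{Step}$ retrieve an $F_{c(i,j)}$-successor of $l_{ij}$ for all $i,j\le t$. Hence a $\kw{Goal}$ fact is retrieved.

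\emph{Suppose that $w$ does not halt}, and let $n>m$. Define a finite instance $I$ by the following base facts, with all named values distinct.
\begin{itemize}
\item An $S$-path $x_0,\dots,x_n$, with $\kw{Zero}(x_0)$ and with $A_{c(i,0)}(x_i)$ for $i\ge1$.
\item $S(z,z)$, $A_\square(z)$, and $S(x_i,z)$ for $i>m$.
\item $\kw{Hub}(s)$, $L(l_*,s)$, the facts $F_\gamma(l_*,f_*^\gamma)$, and $X(l_*,v)$ and $Y(s,v)$ for all $v\in\{x_0,\dots,x_n,z\}$.
\item For $i,j\le n$: $X(l_{ij},x_i)$, $L(l_{ij},s_{ij})$, $Y(s_{ij},x_j)$, and the facts $F_\gamma(l_{ij},f_{ij}^\gamma)$.
\end{itemize}
Assume first that both bounds are $1$. Let $\kw{Next}(s,x_i;\cdot)$ return $x_{i+1}$ for $m\le i<n$, and let $\kw{Cell}(x_i,x_j;\cdot)$ return $l_{ij}$.

The fact $\kw{Cell}(x,y,l_{ij})$ holds only for $(x,y)=(x_i,x_j)$. Each flag determines its handle and its symbol. On the $x_i$, the relation $S$ is the successor relation. Induction on $u\le n$ therefore shows that every value retrieved in $u$ rounds is $s$, one of $x_0,\dots,x_{u-1}$, some $l_{ij}$, or some $f_{ij}^{c(i,j)}$. None of these is an $F_h$-successor.

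Adding a fact $G(g)$ changes only the view $\kw{Goal}$, so it does not change the $n$-transcript. But it changes $Q_w$ from false to true. As $n$ is arbitrary, (P2) shows that no RA plan finitely answers $Q_w$. For larger bounds, clone both instances and return clones of the same values.
\end{proof}

The two inputs are needed, at least for monotone plans.

\begin{prop}\label{prop:oneinput}
Consider view schemas in which the input variables of each result-bounded method occur together in one atom of the view definition. Monotone answerability is decidable for these schemas, and it coincides with its finite version.
\end{prop}

\begin{proof}
Let $U$ be the union of the CQs over the views that have at most as many atoms as $Q$ and whose unfolding is contained in $Q$. As in~\cite{LMSS}, a set $E$ of view facts satisfies $U(\bar t)$ iff its unfolding satisfies $Q(\bar t)$.

We define frontier-guarded TGDs $\Theta$. Let $\mt$ be a method on a view $V(\bar x;\bar y):=\exists\bar z\,\varphi$. If $\mt$ has no bound, we take $\kw{acc}(\bar x)\wedge\varphi\to\kw{acc}(y_i)$ for each $i$, where $\kw{acc}(\bar x)$ means $\bigwedge_i\kw{acc}(x_i)$. If it has a bound, we take
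\[
\kw{acc}(\bar x)\wedge\varphi(\bar x,\bar y,\bar z)\to\exists\bar y'\bar z'\;V_\mt(\bar x,\bar y')\wedge\varphi(\bar x,\bar y',\bar z')\wedge\kw{acc}(\bar y').
\]
Obtain $U^*$ from $U$ by replacing each $V$-atom with a disjunction over the methods on $V$. The disjunct is $\kw{acc}(\bar x)\wedge\exists\bar z\,\varphi$ for a method without a bound, and $V_\mt$ otherwise. We can decide whether $Q$ is contained in $U^*$ under $\Theta$.

If it is, the containment has a chase proof, say of length $n$. Every crawl yields a model of $\Theta$, with $\kw{acc}$ holding the retrieved values and $V_\mt$ the facts returned by $\mt$. Each step of the proof takes at most one round. So crawling for $n+1$ rounds and evaluating $U$ answers $Q$.

If it is not, take a finite counterexample with a tuple $\bar t$, and clone it as many times as the largest bound. Some selection now retrieves only $\kw{acc}$-values, and the set $E$ of retrieved facts violates $U(\bar t)$. The unfolding of $E$ is finite and violates $Q(\bar t)$. Its views contain $E$, so it has a selection that returns supersets of the same outputs. By (P3), no monotone plan finitely answers $Q$.
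\end{proof}

\subsection{Full TGDs}

Without result bounds, monotone answerability under full TGDs is decidable, because the chase terminates. One bounded method with one input changes this.

\begin{thm}\label{thm:full}
There is a fixed schema of full TGDs, with a single result-bounded method, for which answerability is $\Sigma^0_1$-hard, for monotone and RA plans, over finite and arbitrary instances.
\end{thm}

\begin{proof}
The methods are $\kw{Zero}(;x)$, $\kw{Read}_\gamma(x;x')$, $\kw{Out}(x,y;z)$, and the result-bounded $\kw{Next}(x;x')$. The constraints are
\begin{gather*}
\kw{Read}_\gamma(x,x')\to S(x,x')\wedge A_\gamma(x'),\qquad \kw{Next}(x,x')\to S(x,x')\wedge A_\square(x'),\\
\kw{Zero}(x)\to C_\square(x,x),\qquad \kw{Zero}(y)\wedge A_\gamma(x)\to C_\gamma(x,y)\wedge C_\square(y,x),\\
S(x,x')\wedge S(y,y')\wedge C_\alpha(x,y)\wedge C_\beta(x',y)\to C_{\delta(\alpha,\beta)}(x',y'),\\
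\kw{Next}(x,x')\wedge G(z)\to\kw{Next}(x',z),\\
C_h(x,y)\wedge G(z)\to\kw{Out}(x,y,z),\qquad\kw{Out}(x,y,z)\to G(z).
\end{gather*}
Let $P_w$ be the existential closure of $\kw{Zero}(x_0)\wedge\bigwedge_i\kw{Read}_{w_i}(x_{i-1},x_i)\wedge\kw{Next}(x_m,x')$, and let $Q_w$ be $P_w\wedge\exists z\,G(z)$.

When $Q_w$ holds, any crawl extends $x_0,\dots,x_m$ by one $\kw{Next}$ fact per round, and $C_{c(i,j)}(x_i,x_j)$ holds along this path. If $w$ halts, we can therefore answer $Q_w$ by crawling long enough and testing for $P_w$ and an $\kw{Out}$ fact.

If $w$ does not halt, take such a path $x_0,\dots,x_n$ and close it under the constraints, once with a fact $G(z)$ on a fresh value and once without. In both models, $x_0$ has no $S$-predecessor and the only $S$-predecessor of $x_{i+1}$ is $x_i$. So $C_\gamma(x_i,x_j)$ holds only for $\gamma=c(i,j)$. If $\kw{Next}$ follows the path, the two models have the same $n$-transcript, and they disagree on $Q_w$. Cloning handles larger bounds.
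\end{proof}

\section{Finite Answerability and Query Containment}\label{sec:finite}

Under first-order constraints, unrestricted containment is in $\Sigma^0_1$ and finite containment is in $\Pi^0_1$. Any problem decidable with oracles for both is thus in $\Delta^0_2$. So the next theorem excludes every computable reduction from finite answerability to containment.

\begin{thm}\label{thm:sigma2}
Finite answerability under TGDs is $\Sigma^0_2$-complete, for monotone and RA plans. Hardness holds for full TGDs plus two UIDs, even without result bounds.
\end{thm}

\begin{proof}
Membership holds because we can decide whether a given plan is correct on a given finite instance. For hardness, we reduce from asking whether a deterministic counter machine diverges on some input.

The methods are $\kw{Zero}(;x)$, $S(x;y)$ and $\kw{Out}(x;g)$. The query is $\exists x\,g\;\kw{Zero}(x)\wedge G(g)$. The UIDs are $\kw{Zero}[1]\subseteq S[1]$ and $S[2]\subseteq S[1]$. Full TGDs make $T$ contain the transitive closure of $S$. A fact $\kw{Conf}_q(x,t,\bar c)$ records that, on input $x$ and at time $t$, the machine is in state $q$ with counters $\bar c$. We take
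\begin{gather*}
S(x,y)\wedge\kw{Zero}(o)\to\kw{Conf}_{q_0}(x,o,x,o,\dots,o),\\
\kw{Conf}_q(x,t,\bar c)\wedge S(t,t')\wedge\theta\to\kw{Conf}_{q'}(x,t',\bar c'),\\
\kw{Conf}_q(x,t,\bar c)\wedge T(t,t)\wedge G(g)\to\kw{Out}(x,g),\qquad\kw{Out}(x,g)\to G(g).
\end{gather*}
There is one rule of the second kind for each transition. In it, $\theta$ is $S(c_j,c_j')$ for an increment, $S(c_j',c_j)$ for a decrement, and $\kw{Zero}(c_j)$ for a zero test. Unmodified counters are copied.

Suppose that the machine diverges on input $i$. A finite model of the query has an infinite $S$-walk $x_0,x_1,\dots$ with $\kw{Zero}(x_0)$. For every $t$, some fact $\kw{Conf}_q(x_i,x_t,\bar c)$ holds. Some $x_t$ repeats, so some fact $\kw{Out}(x_i,g)$ holds. Hence crawling for $i+2$ rounds and testing for a $\kw{Zero}$ fact and an $\kw{Out}$ fact finitely answers the query.

Suppose that the machine always halts. Given $n$, let $N$ exceed $n$ plus the running time on each input up to $n$. Take an $S$-path $x_0,\dots,x_N$ with $\kw{Zero}(x_0)$ and $S(x_N,x_N)$. Close it under the full TGDs, with and without a fact $G(g)$. For $i\le n$, the $\kw{Conf}$ facts of $x_i$ describe the true run and never mention $x_N$. So $x_i$ has no $\kw{Out}$ fact. The two models have the same $n$-transcript and disagree on the query.
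\end{proof}

For guarded constraints, in contrast, it suffices to make the counterexamples of~\cite{AB} finite.

\begin{prop}\label{prop:fg}
Under frontier-guarded TGDs, finite and unrestricted answerability coincide, for monotone plans and for RA plans.
\end{prop}

\begin{proof}
Suppose that no monotone plan answers $Q$. By~\cite[Section~4]{AB}, there are models $I_1,I_2$, a tuple in $Q(I_1)\setminus Q(I_2)$, and a common subinstance $I_0$ such that each access with inputs in $I_0$ has an output in $I_0$ that is valid in $I_1$. In particular, such an access has all its $I_1$-matches in $I_0$ if it has no bound. If it has a bound and an $I_1$-match, it has a match in $I_0$. For RA plans, the same holds also for $I_2$~\cite[Appendix~D]{AB}.

These weaker conditions are frontier-guarded TGDs over three copies of the signature and a unary relation for the values of $I_0$. So we can take the three instances finite. After cloning, the accesses have valid outputs in $I_0$ for the original bounds. We conclude by (P3), or by (P2) for RA plans.
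\end{proof}

In particular, the EXPTIME and NP bounds of~\cite{AB} for inclusion dependencies and for bounded-width inclusion dependencies hold over finite instances.

\section{Answerability with UIDs and FDs}\label{sec:uid}

Let $\Sigma$ be a set of UIDs and FDs, and let $P$ be the set of positions. From now on, $p\subseteq q$ denotes the reflexive and transitive closure of the UIDs. The \emph{size graph} on $P$ has an edge from $p$ to $q$ if $p\subseteq q$, and an edge from $p$ to $q$ if $q$ determines $p$.

In a finite model, the positions on a cycle of this graph all hold the same number of values. So the converse of each dependency on the cycle also holds. Repeatedly adding these converses gives, in polynomial time, the \emph{finite closure} $\Sigma^*$. It has the same finite models as $\Sigma$, and it implies all UIDs and FDs true in them~\cite{CKV}. We call $\Sigma$ \emph{finitely closed} if it already implies $\Sigma^*$.

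\begin{thm}\label{thm:uid}
For schemas with UIDs, FDs and result bounds, the following hold.
\begin{enumerate}
\item RA answerability coincides with monotone answerability, over arbitrary instances and over finite instances.
\item Finite answerability under $\Sigma$ coincides with answerability under $\Sigma^*$.
\item All these problems are NP-complete.
\end{enumerate}
\end{thm}

We treat two settings together. In the \emph{unrestricted setting}, $\Sigma$ and its models are arbitrary. In the \emph{finite setting}, $\Sigma$ is finitely closed and its models are required to be finite. In both, we summarize what a plan is sure to learn by one instance of polynomial size.

\subsection{The summary of a query}

A value \emph{requires} position $q$ in an instance if it occurs at some $p\subseteq q$. It is \emph{deficient} if it requires a position at which it does not occur.

Let $\out(\mt)$ be $\cl(\inp(\mt))$ if $\mt$ has a bound, and the set of all positions of its relation otherwise. If a fact $F$ matches an access by $\mt$, then every valid output contains a fact that agrees with $F$ on $\out(\mt)$. Call $\mt$ \emph{partial} if $\out(\mt)$ omits a position. A \emph{decoy} of $F$ for $\mt$ agrees with $F$ on $\out(\mt)$ and has distinct fresh values elsewhere. Adding decoys preserves the FDs, because intersections of closed sets are closed.

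Let $Z\subseteq P$ be the least set such that
\[
\inp(\mt)\subseteq Z\ \Longrightarrow\ \out(\mt)\subseteq Z,\qquad\qquad p\subseteq q\text{ and }q\in Z\ \Longrightarrow\ p\in Z.
\]
By induction, any crawl of a model retrieves all values at positions of $Z$ within $|P|$ rounds. A \emph{$Z$-method} is one with $\inp(\mt)\subseteq Z$. A position $q$ is \emph{probed} if some method has $\inp(\mt)\subseteq Z\cup\{q\}$ and $q\in\out(\mt)$.

Now fix a CQ $Q$. A relation is \emph{live} if it is reachable through UIDs from a relation of $Q$. Build an instance $D$ from the canonical database of $Q$ by merging values until the FDs hold, and let $\bar d$ be the image of the free variables. Then add to $D$ one \emph{generic fact} for each live relation, with a fresh value $e_p$ at each position $p$.

Let $A_D$ be the least set of values of $D$ with the following two properties. It contains all values at positions of $Z$. If $F\in D$ has its $\inp(\mt)$-values in $A_D$, then it has its $\out(\mt)$-values in $A_D$; in this case we say that $\mt$ \emph{applies} to $F$. The \emph{summary} $B$ consists of:
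\begin{itemize}
\item a decoy of $F$ for $\mt$, whenever $\mt$ applies to $F\in D$;
\item a fact with $a$ at $q$ and fresh values elsewhere, whenever $a\in A_D$ requires the probed position $q$ in $D$.
\end{itemize}
Every value of $A_D$ occurs in $B$, since each position of $Z$ is included in a probed one. Let $J$ be the possibly infinite chase of $B$ with the UIDs.

\begin{prop}\label{prop:criterion}
In either setting, if $\bar d\in Q(J)$ then a monotone plan answers $Q$, and otherwise no RA plan does.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uid} from Proposition~\ref{prop:criterion}]
The criterion is the same in both settings, and $\Sigma$ and $\Sigma^*$ have the same finite models. This gives the first two items. The summary is computable in polynomial time, and containment under UIDs is in NP~\cite{JK}.

For hardness, take no constraints, and methods $U(;x)$ and $E(x;y)$. Let $Q$ be the disjoint union of a graph and a symmetric triangle with one vertex in $U$. The criterion holds iff the graph is 3-colorable.
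\end{proof}

\begin{proof}[Proof of the first half of Proposition~\ref{prop:criterion}]
Read $B$ as a CQ with free variables $\bar d$. The plan crawls for $|P|+|A_D|+1$ rounds and evaluates $B$. It is sound because $\bar d\in Q(J)$.

Conversely, a match of $Q$ in a model gives a homomorphism $g$ on $D$. The values $g(A_D)$ are retrieved before the last round. If $\mt$ applies to $F$, the crawl returns a fact that agrees with $g(F)$ on $\out(\mt)$. If $a\in A_D$ requires a probed position $q$, then $g(a)$ occurs at $q$, and the probing method returns a fact with $g(a)$ at $q$. So $B(g(\bar d))$ holds on the retrieved facts.
\end{proof}

This plan uses only the positions $\out(\mt)$ of each returned fact. Thus UIDs and FDs are \emph{FD simplifiable} in the sense of~\cite{AB}, which answers another question raised there.

\subsection{Extending instances without revealing more}

For the second half, we must complete instances to models while controlling the crawl. We use the following result. In the unrestricted setting, it is proved by repeatedly giving a deficient value a fact at a missing position, with fresh values elsewhere. The finite setting is treated in Section~\ref{sec:completion}.

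\begin{prop}\label{prop:completion}
Let $K\in\mathbb N$, and let $X$ be an instance that satisfies the FDs and is finite in the finite setting. There is a model $N\supseteq X$ with the following properties.
\begin{itemize}
\item[(a)] Each fact of $N\setminus X$ has at most one occurrence of a value of $X$. It is at a position that this value requires but does not occupy in $X$.
\item[(b)] Let $I$ be any instance that satisfies the UIDs. Let $f$ send each deficient value $a$ of $X$ to a value that occurs in $I$ at all positions of $a$ in $X$. Then any $K$ facts of $N\setminus X$ map to $I$ by a homomorphism that agrees with $f$.
\end{itemize}
\end{prop}

Call an instance \emph{$k$-safe} if any $k$ of its facts map to $J$ by a homomorphism that fixes those values of $\bar d$ that occur in them.

\begin{lem}\label{lem:extend}
Let $n,k\ge1$. Let $X$ be as in Proposition~\ref{prop:completion}, using only live relations. Let $A$ be a set of values of $X$ that includes those at positions of $Z$. Let $f$ send each $a\in A$ to a value that occurs in $J$ at every probed position required by $a$ in $X$. Then there are a model $M\supseteq X$ over the live relations and a set of \emph{hidden} facts in $M\setminus X$ such that:
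\begin{enumerate}
\item $M$ satisfies Proposition~\ref{prop:completion}(a).
\item If $X$ is $k|P|$-safe, then $M$ is $k$-safe.
\item Each access by a partial $Z$-method has a valid output without hidden facts.
\item Assign matching facts to accesses so that partial $Z$-methods return no hidden facts. Crawl for $n$ rounds, starting with the values of $A$ and discarding the facts of $X$, and let $E$ be the set of facts obtained. Then any value of $X$ in $E$ belongs to $A$ and occurs in $E$ only at probed positions. Any $k|P|$ facts of $E$ map to $J$ by a homomorphism that agrees with $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the maximal arity and $K=3k|P|(\rho+1)^n$. Complete $X$ to a model $N$ by Proposition~\ref{prop:completion}. The hidden facts are those of $N\setminus X$. For each hidden fact and each partial $Z$-method on its relation, add as many decoys as the bound of the method. Complete the result again to get $M$, and call the facts added in this last step \emph{outer}. Only the fresh values of decoys were deficient, so outer facts contain no value of $N$. Items 1 and 3 follow. Only live relations are used, by (b) applied to a chase.

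\emph{Item 2.} Map each decoy to its original, and use (b) with target $N$ for the outer facts. This sends any $k$ facts of $M$ to at most $k$ facts of $N$, fixing the values of $N$. For each value of $X$ in a hidden fact of the image, add at most $|P|$ facts of $X$ that witness all its positions. We now have at most $k|P|$ facts of $X$, and we map them to $J$. Each other value of $X$ has a suitable image by $|P|$-safety, so (b) extends the map to the hidden facts.

\emph{Item 4: a forest.} Build an infinite forest $C$ of facts as follows. Each value $a$ of $X$ has, for each position $q$ that it requires, a child fact with $a$ at $q$ and fresh values elsewhere. We call $(a,q)$ the \emph{entry} of that fact. Recursively, a fresh value born at position $p$ has such a child for each $q\ne p$ with $p\subseteq q$. The facts of $X$ are not part of $C$. Still, $C$ satisfies the UIDs, and each value of $X$ occupies in $C$ all its positions in $X$.

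Let $V$ consist of $A$ and of the fresh values born at positions of $Z$. It contains every value that occurs in $C$ at a position of $Z$. Call a fact of $C$ \emph{open} if it, or one of its ancestors, has an entry $(a,q)$ with $a\in V$ and $q$ probed. Let $O$ consist of $V$ and the values of open facts. We claim:
\begin{quote}
$(*)$ If $F\in C$ is not open and has its $\inp(\mt)$-values in $O$, then $\mt$ is a $Z$-method and $\out(\mt)$ omits the entry position of $F$.
\end{quote}
Indeed, let $(a,q)$ be the entry. A value shared by an open fact and a non-open fact is the entry value of a topmost open fact, so it is in $V$. The input values of $F$ are therefore in $V$, and $\inp(\mt)\subseteq Z\cup\{q\}$. If $q$ were an input, it would be probed with $a\in V$, and $F$ would be open. So $\mt$ is a $Z$-method. If $q$ were in $\out(\mt)$, it would be probed and in $Z$, and again $F$ would be open.

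\emph{Item 4: the crawl.} Take $k|P|$ facts of $E$. For each of their input values outside $A$, add a fact from an earlier round that contains it, and repeat. Call the result $E_0$. Form $E_1$ by adding the decoys that share a value with an outer fact of $E_0$, and then the originals of all decoys present. Then $|E_1|\le K$. By (b), the hidden facts of $E_1$ map to $C$ by a homomorphism $g$ that fixes the values of $X$.

We show by induction on rounds that $g$ sends the hidden facts of $E_0$ to open facts, and the values of $N$ in $E_0$ into $O$. An outer fact has no value of $N$. A decoy has such values only at positions of $Z$, so their images are in $V$. A hidden fact was returned by a method whose input values have images in $O$. If its image were not open, this method would be a partial $Z$-method by $(*)$, which is excluded.

If a value of $X$ occurs in an open fact, then it is in $A$ and its position is probed. The same holds if it occurs in a decoy, since it is then at an $\out$-position of a $Z$-method. This proves the first assertion.

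\emph{Item 4: the homomorphism.} Define $\varphi$ from $O$ to $J$ as follows. On $A$ it is $f$. A value of $V$ born at position $p$ of a non-open fact goes to $e_p$. Since $e_p\in A_D$, it occurs in $J$ at each probed position that includes $p$. So for each topmost open fact, with entry $(a,q)$, the value $\varphi(a)$ occurs in $J$ at $q$. As $J$ satisfies the UIDs, $\varphi$ extends downwards to a homomorphism on all open facts.

Now $\varphi\circ g$ handles the hidden facts of $E_0$. Consider a decoy in $E_1$, of a fact $F$ for $\mt$. If $g(F)$ is open, map the decoy to $\varphi(g(F))$. Otherwise, by $(*)$, its value at each $p\in\out(\mt)$ is sent to $e_p$, and we map it to the decoy in $B$ of the generic fact. Map the fresh values of decoys outside $E_1$ to those of the generic decoys too. Then (b) extends the map to the outer facts of $E_0$.
\end{proof}

\subsection{Defeating RA plans}

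One would like to find two models that have the same transcript and disagree on $Q$. But completing a transcript to a model creates new facts, and an input-free method may reveal them. We reproduce those facts on the other side, and repeat. This gives a growing sequence of transcripts along which $Q$ alternates forever, which a first-order formula cannot do.

\begin{proof}[Proof of the second half of Proposition~\ref{prop:criterion}]
Suppose that $\bar d\notin Q(J)$ and that an RA plan answers $Q$. Let $n$ exceed both $|P|$ and the number of commands, and let $k$ be the number of atoms of $Q$. Transcripts are $n$-transcripts.

\emph{The first model.} Let $X$ be $D$ together with $b$ decoys of $F$ for $\mt$, for each partial method $\mt$ with bound $b$ that applies to a fact $F\in D$. Let $A$ consist of $A_D$ and the fresh values of these decoys. Let $f$ fix $A_D$ and send the decoys to their counterparts in $B$. Lemma~\ref{lem:extend} gives a model $M_0$, and $\bar d\in Q(M_0)$.

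An access by a partial method that has inputs in $A$ and is matched by a fact of $D$ returns $b$ decoys of that fact. All other accesses by partial $Z$-methods avoid hidden facts, and the remaining outputs are any valid ones. By induction on rounds, using item 4, three things hold: each retrieved value of $X$ is in $A$, each retrieved fact of $X$ is mapped by $f$ into $B$, and each other retrieved fact is in $E$. Hence the facts of the transcript $\T_0$ form a $k|P|$-safe instance. The values $\bar d$ occur in $\T_0$, since the plan outputs them. Each input-free method with a bound $b$ returns exactly $b$ facts if its relation is live.

\emph{The other models.} We construct models $M_{j+1}$ with transcripts $\T_j\sqcup\T_{j+1}$, where $\sqcup$ denotes a union on disjoint values. Each $M_{j+1}$ will be $k$-safe, and the facts of each $\T_j$ will be $k|P|$-safe. In $M_2,M_3,\dots$ we \emph{mute} the input-free bounded methods, so that they return nothing. These methods have $\out(\mt)=\emptyset$, so the values at positions of $Z$ are still retrieved within $|P|$ rounds.

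Let $X$ be the set of facts of $\T_j$, and let $A$ be the set of its values that are retrieved in $M_j$ before round $n$. Safety provides a map $f$. Let $M_{j+1}$ be given by Lemma~\ref{lem:extend}, with new values not used before. We have:
\begin{quote}
$(**)$ Each $a\in A$ occupies in $X$ every probed position $q$ that it requires in $X$.
\end{quote}
Indeed, $a$ occurs at $q$ in a fact of $M_j$. The values of that fact at the inputs of the probing method are retrieved before round $n$. So a fact with $a$ at $q$ is returned, and it lies in $\T_j$ because it contains $a$.

By $(**)$ and items 1 and 4, the set $E$ contains no value of $X$. Moreover, no fact outside $X$ matches an access whose inputs are non-empty and all in $A$. By item 1, such an access would have a single input position. That position would be probed, contradicting $(**)$.

These accesses can thus return the same outputs as in $M_j$: the outputs lie in $X$, and they remain valid because $X\subseteq M_j$. In $M_1$, the input-free bounded methods return the same outputs as in $M_0$. All other accesses by partial $Z$-methods avoid hidden facts. By induction on rounds, the facts of $X$ are returned by the same methods, in the same rounds, as in $M_j$, and all other retrieved facts are in $E$. So the transcript has the form $\T_j\sqcup\T_{j+1}$. Items 2 and 4 give the safety claims.

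\emph{Alternation.} Consider the disjoint unions
\[
M_0\sqcup M_2\sqcup\dots\sqcup M_{2i}\qquad\text{and}\qquad M_1\sqcup M_3\sqcup\dots\sqcup M_{2i+1}.
\]
They are models. Their combined selections are valid, because the first summand supplies a full output for each input-free bounded method on a live relation. Their transcripts are $\T_0\sqcup\dots\sqcup\T_{2i}$ and $\T_0\sqcup\dots\sqcup\T_{2i+1}$. The first model satisfies $Q(\bar d)$. The second is $k$-safe, so it does not.

By (P2), one first-order formula, say of quantifier rank $r$, holds of $\bar d$ in $\T_0\sqcup\dots\sqcup\T_j$ exactly when $j$ is even. By the usual Ehrenfeucht--Fra\"iss\'e argument, its truth depends only on the number of summands $\T_1,\dots,\T_j$ of each rank-$r$ type, counted up to $r$. There are finitely many types, so these counts are eventually constant. This is a contradiction.
\end{proof}

\section{Proof of the Completion Result}\label{sec:completion}

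It remains to prove Proposition~\ref{prop:completion} in the finite setting. Here $\Sigma$ is finitely closed, and $\rho$ is again the maximal arity.

A \emph{sort} is a class of mutually included positions; sorts are ordered by inclusion. A \emph{block} is a class of positions that determine each other. Number the strongly connected components of the size graph topologically, starting from $1$, and let the \emph{rank} $r(p)$ be the number of the component of $p$. Each component is a union of sorts and also a union of blocks. Since $\Sigma$ is finitely closed, $r(p)<r(q)$ whenever $p\subseteq q$ holds without its converse, or $q$ determines $p$ without the converse.

We first build single relations with prescribed column sizes. We assemble them into gadgets that supply everything required by one block of a fact. We then use these gadgets to complete $X$.

\paragraph{Prescribing column sizes.}

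\begin{lem}\label{lem:sizes}
For every integer $\lambda\ge2$ there is $m\ge1$ with the following property. Each relation has a finite instance that satisfies its FDs and has exactly $m\lambda^{r(p)}$ values at each position $p$. For each block $c$ of the relation, it also has such an instance with one value fewer at each position of $c$.
\end{lem}

\begin{proof}
Fix a relation, and let $\mathcal S$ be the set of column-size vectors of its finite instances that satisfy the FDs. These vectors are constant on blocks, so we index them by blocks. Disjoint union shows that $\mathcal S$ is closed under addition.

One fact gives the vector $\mathbf 1$. Two facts that agree exactly on $\cl(p)$ give $2\cdot\mathbf 1-\mathbf 1_{\cl(p)}$. The vectors $\mathbf 1_{\cl(p)}$ form a unitriangular basis. So we have found a finite set $\mathcal S_0\subseteq\mathcal S$ that generates the whole integer lattice.

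Let $L$ be a set of positions with $\cl(p)\subseteq L$ for all $p\in L$. For each $z\in\{1,\dots,t\}^L$, take a fact whose value at $q$ is the restriction of $z$ to $\{p\in L:q\notin\cl(p)\}$. The facts for $z\ne z'$ agree exactly on the closed set $\bigcap_{z_p\ne z'_p}\cl(p)$. Positions outside $L$ have $t^{|L|}$ values, and positions in $L$ have at most $t^{|L|-1}$. Letting $t$ grow, we see that $\mathbf 1-\mathbf 1_L$ is in the closure of the convex cone generated by $\mathcal S$.

The vectors $\mathbf 1-\mathbf 1_L$ generate the cone of all $v\ge0$ such that $v_q\ge v_p$ whenever $q$ determines $p$. The vector $w=(\lambda^{r(p)})_p$ is in the interior of that cone, and hence in the interior of the cone of $\mathcal S$. So $w$ is a non-negative rational combination of vectors of $\mathcal S$ in which all vectors of $\mathcal S_0$ have positive coefficients. If $m$ is a large multiple of the denominators, then $mw$ and all $mw-\mathbf 1_c$ are non-negative integer combinations, so they are in $\mathcal S$. One $m$ works for all relations.
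\end{proof}

\paragraph{Gadgets.}
We use the finite universal model theorem of~\cite{ABfin}. It is stated there for constant-free queries. Marking each value of $I_0$ with its own unary relation gives the following form.

\begin{thm}[\cite{ABfin}]\label{thm:abfin}
Given a finitely closed set of UIDs and FDs, a finite instance $I_0$ that satisfies the FDs, and $K\in\mathbb N$, there is a finite model $T\supseteq I_0$ such that any $K$ facts of $T$ map to the chase of $I_0$ with the UIDs, by a homomorphism that fixes the values of $I_0$.
\end{thm}

\begin{lem}\label{lem:gadget}
For each $K$ and each block $c$ of a relation $R$, there are a finite instance $W$ that satisfies the FDs and distinct values $(y_p)_{p\in c}$ such that:
\begin{enumerate}
\item $y_p$ occurs in $W$ at exactly the positions $q\ne p$ with $p\subseteq q$, and no other value is deficient;
\item if $I$ satisfies the UIDs and $F$ is an $R$-fact of $I$, then any $K$ facts of $W$ map to $I$ by a homomorphism that sends each $y_p$ to the value of $F$ at $p$.
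\end{enumerate}
\end{lem}

\begin{proof}
We define an auxiliary schema. Make every position of every original relation a key. Keep only the UIDs within sorts. For each pair of sorts $s<s'$, add a binary relation $E_{ss'}$ without FDs, with UIDs from the positions of $s$ to $E_{ss'}[1]$, and from $E_{ss'}[2]$ to the positions of $s'$. The new positions lie on no cycle, and all other edges of the size graph have their converses. So this schema is finitely closed. Let $T$ be given by Theorem~\ref{thm:abfin} for a single $R$-fact $F_0$ with distinct values, and for $K(\rho+1)$.

A \emph{node} is a pair $(v,s)$ such that $v$ occurs in $T$ at the sort $s$. For each $p\in s$, exactly one fact of $T$ has $v$ at $p$. For each $s'>s$, choose a fact $E_{ss'}(v,v')$ and call $(v',s')$ a \emph{target} of $(v,s)$.

Let $\lambda$ exceed the number of nodes, and take $m$ from Lemma~\ref{lem:sizes}. Give each node of sort $s$ its own set of $m\lambda^{r(s)}$ \emph{points}. For $p\in c$, reserve a point $y_p$ of the node at position $p$ of $F_0$. Replace each fact of $T$ over an original relation by an instance from Lemma~\ref{lem:sizes}, whose columns are the point sets of the corresponding nodes. For $F_0$, omit $y_p$ from column $p$, for each $p\in c$.

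We now identify points to satisfy the strict inclusions. Process the nodes by increasing rank. Each point that has not been captured \emph{captures} one point in every target of its node. We never capture a reserved point, or the same point twice. This is possible because a node of sort $s'$ has at most $(\lambda-1)m\lambda^{r(s')-1}$ points captured and at most one reserved. Obtain $W$ by identifying each captured point with its captor.

A value whose uncaptured point has sort $s$ consists of exactly one point of each sort $s'\ge s$. This gives item 1. It also shows that two facts that agree at a position use the same point there, so they come from the same fact of $T$. Hence the FDs hold.

For item 2, take $K$ facts of $W$. Collect the facts of $T$ from which they come, and the $E$-facts along which their points were captured. These at most $K(\rho+1)$ facts map to the auxiliary chase of $F_0$. Expand $I$ by interpreting $E_{ss'}$ as the identity on the values at sort $s$. The expansion satisfies the auxiliary UIDs, so the chase maps to it, with $F_0$ sent to $F$. Send each point of a node $(v,s)$ to the image of $v$. Identified points get the same image, so this is the required homomorphism.
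\end{proof}

\paragraph{Completing an instance.}
Each component $S$ of the size graph defines a connected bipartite multigraph $Y_S$. Its vertices are the sorts and blocks in $S$, and each position of $S$ is an edge between its sort and its block.

A \emph{partial cover} of $Y_S$ is a multigraph that maps to $Y_S$, in which each vertex has at most one edge over each edge at its image. It is a \emph{cover} if there is always exactly one. Since free groups are residually finite, $Y_S$ has finite covers of arbitrarily large girth.

For every $\ell$, a finite partial cover extends to a finite cover in which all cycles of new edges, and all paths of new edges between two old vertices, are longer than $\ell$. To see this, add isolated vertices until all fibers have the same size, and match up the vertices that miss an edge over each position. Then, for each added edge $uv$, take a fresh cover of girth greater than $\ell$, with an edge $u'v'$ over the same position. Replace $uv$ and $u'v'$ by $uv'$ and $u'v$.

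\begin{proof}[Proof of Proposition~\ref{prop:completion} in the finite setting]
We maintain a set of \emph{core values}, each with an upward closed set of required sorts. Initially these are the values of $X$. Process the components $S$ by increasing rank.

Define a partial cover of $Y_S$ as follows. It has a vertex $(a,s)$ for each core value $a$ that requires a sort $s$ in $S$. It has a vertex for each tuple in the projection of $X$ to a block of $S$, joined to the vertices of its values. This is a partial cover because each position of a block determines the others.

If it is a cover, do nothing. Otherwise, extend it as above with $\ell=K\rho+2$. Each new vertex over a sort $s$ becomes a new core value, which requires the sorts $s'\ge s$. Each new vertex over a block $c$ becomes a \emph{core fact}. This fact has the adjacent core values at $c$, and fresh values elsewhere. For each other block of the fact, attach a fresh copy of the gadget of Lemma~\ref{lem:gadget}, identifying the $y_p$ with the values of the fact.

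The result $N$ is finite and has no deficient value. Among $X$, the individual core facts and the individual gadgets, no two have the same value at the same position. So the FDs hold. A value of $X$ receives only positions that it requires and lacks. Two occurrences of values of $X$ in one core fact would give a path of two new edges between old vertices, or a cycle of length two. This proves (a).

For (b), take $K$ new facts. Keep the core facts among them, and for each gadget fact keep the core fact to which its gadget is attached. We extend $f$ by increasing rank, so that each deficient or new core value is sent to a value that occurs in $I$ at all its required sorts.

Consider a component $S$ in which the partial cover was extended. Some deficient or earlier core value requires a sort of $S$, so that sort is non-empty in $I$. As $Y_S$ is connected, all positions of $S$ are non-empty in $I$. The kept core facts of $S$ have at most $K\rho$ edges. These edges form a forest in which each tree has at most one old vertex.

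Root each tree at its old vertex, whose image is already defined. If it has none, root it at any vertex over a sort, and send that vertex to any value of $I$ at this sort. Moving away from the root, map each core fact to a fact of $I$ that has the image of its parent at the appropriate position. Send each remaining new core value of $S$ to any value of its sort. Once all components are processed, Lemma~\ref{lem:gadget}(2) extends the map to the gadget facts.
\end{proof}

\section{Summary and Conclusion}

The simplification theorems of~\cite{AB} show that the value of a result bound rarely matters. Its presence matters a great deal: it makes monotone answerability undecidable for conjunctive views and for full TGDs. Over finite instances, answerability is in general strictly harder than containment. It remains decidable, at no extra cost, for frontier-guarded TGDs and for UIDs with FDs. We close with what our results do not cover.

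\paragraph{Constants.}
We assumed constant-free queries and plans, and FDs with non-empty left-hand sides. The disjoint unions of Sections~\ref{sec:uid} and~\ref{sec:completion} rely on the second assumption.

\paragraph{Exact degrees.}
For views and for full TGDs, finite answerability is $\Sigma^0_1$-hard and in $\Sigma^0_2$. We do not know its exact degree. Nor do we know whether finite and unrestricted monotone answerability coincide for all view schemas.

\paragraph{Recursive plans.}
The query of Example~\ref{ex:two} is answered on finite instances by a program that crawls until it finds nothing new. Theorem~\ref{thm:uid} concerns plans of fixed length, and does not say which queries such programs can answer.

\begin{thebibliography}{99}\small
\bibitem{ABconf} A. Amarilli and M. Benedikt. When can we answer queries using result-bounded data interfaces? In \emph{PODS}, 2018. arXiv:1706.07936.
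\bibitem{ABfin} A. Amarilli and M. Benedikt. Finite open-world query answering with number restrictions. \emph{ACM TOCL}, 21(4), 2020.
\bibitem{AB} A. Amarilli and M. Benedikt. When can we answer queries using result-bounded data interfaces? \emph{LMCS}, 18(2), 2022. arXiv:1810.07822.
\bibitem{BCS} V. B\'ar\'any, B. ten Cate and L. Segoufin. Guarded negation. \emph{J. ACM}, 62(3), 2015.
\bibitem{survey} M. Benedikt. Interpolation and query rewriting. arXiv:2606.15737, 2026.
\bibitem{BKMO} M. Benedikt, S. Kikot, J. Marti and P. Ostropolski-Nalewaja. Monotone rewritability and the analysis of queries, views, and rules. In \emph{KR}, 2024.
\bibitem{BKOR} M. Benedikt, S. Kikot, P. Ostropolski-Nalewaja and M. Romero. On monotonic determinacy and rewritability for recursive queries and views. \emph{ACM TOCL}, 24(2), 2023.
\bibitem{book} M. Benedikt, J. Leblay, B. ten Cate and E. Tsamoura. \emph{Generating Plans from Proofs}. Morgan \& Claypool, 2016.
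\bibitem{CKV} S. Cosmadakis, P. Kanellakis and M. Vardi. Polynomial-time implication problems for unary inclusion dependencies. \emph{J. ACM}, 37(1), 1990.
\bibitem{DLN} A. Deutsch, B. Lud\"ascher and A. Nash. Rewriting queries using views with access patterns under integrity constraints. \emph{TCS}, 371(3), 2007.
\bibitem{GM1} T. Gogacz and J. Marcinkowski. The hunt for a red spider: conjunctive query determinacy is undecidable. In \emph{LICS}, 2015.
\bibitem{GM2} T. Gogacz and J. Marcinkowski. Red spider meets a rainworm: conjunctive query finite determinacy is undecidable. In \emph{PODS}, 2016.
\bibitem{JK} D. Johnson and A. Klug. Testing containment of conjunctive queries under functional and inclusion dependencies. \emph{JCSS}, 28(1), 1984.
\bibitem{LMSS} A. Levy, A. Mendelzon, Y. Sagiv and D. Srivastava. Answering queries using views. In \emph{PODS}, 1995.
\bibitem{NSV} A. Nash, L. Segoufin and V. Vianu. Views and queries: determinacy and rewriting. \emph{ACM TODS}, 35(3), 2010.
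\bibitem{PH} I. Pratt-Hartmann. Data-complexity of the two-variable fragment with counting quantifiers. \emph{Inf. Comput.}, 207(8), 2009.
\bibitem{RSU} A. Rajaraman, Y. Sagiv and J. Ullman. Answering queries using templates with binding patterns. In \emph{PODS}, 1995.
\bibitem{Stallings} J. Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71, 1983.
\end{thebibliography}

\end{document}
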